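\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\DeclareMathOperator{\codim}{codim}
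\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Local and global homogeneity of foliations]{Local and global homogeneity of singular Riemannian foliations in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local-to-global principle for closed singular Riemannian foliations of round spheres. If the leaf space has no boundary and the infimum of its curvature is $1$, then the foliation is homogeneous if and only if its slices are. We deduce that, under an inequality on the dimensions of the strata, the octonionic Hopf fibration is the only obstruction to homogeneity. We also construct two reduced representations that have isometric orbit spaces and are not orbit equivalent.
\end{abstract}

\maketitle

A singular Riemannian foliation decomposes a Riemannian manifold into locally equidistant connected submanifolds, whose dimension may vary. Transversally to a stratum it is modelled on a foliation of a Euclidean space, called the \emph{slice}, which is the cone over a foliation of a round sphere. The basic examples are the \emph{homogeneous} foliations, whose leaves are the orbits of a group of isometries. A central problem is to decide which foliations of spheres are homogeneous.

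Not all of them are. Extending the isoparametric examples of Ferus, Karcher and M\"unzner \cite{FKM}, Radeschi \cite{Rad2} used Clifford systems to construct non-homogeneous foliations of every codimension. The Hopf fibration $\sphere^{15}\to\sphere^8$ is one of them. In the other direction, homogeneity has been proved for several special classes. Thorbergsson \cite{Tho} proved it for irreducible polar foliations of codimension at least two. By Gromoll and Grove \cite{GG}, Wilking \cite{Wil1}, and Lytchak and Wilking \cite{LW}, it holds for all regular foliations except $\sphere^{15}\to\sphere^8$. It holds when the leaves have dimension at most three \cite{Rad1}. Foliations defined by quadratic polynomials are products of homogeneous and Clifford foliations \cite{MR2}.

Here we prove a homogeneity theorem with no restriction on the dimension of the leaves or on the degree of their equations. Let $\fol$ be a singular Riemannian foliation of the unit sphere $\sphere^n$ with closed leaves, and let $X$ be its leaf space. As in \cite{GL3}, let $\kappa_X\geq1$ be the infimum of the sectional curvature on the regular part of $X$.

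\begin{theorem}\label{T:A}
Let $(\sphere^n,\fol)$ be a closed singular Riemannian foliation. Suppose that its leaf space $X$ has dimension at least two, has no boundary, and satisfies $\kappa_X=1$. Then $\fol$ is homogeneous if and only if its slice at every point of $\sphere^n$ is homogeneous.
\end{theorem}

This is a counterpart of Thorbergsson's theorem. There all tangent planes of $X$ have curvature $1$, and $X$ has boundary. Here one plane of curvature $1$ is enough. Among representations, the absence of boundary is the typical case: a compact connected simple Lie group has only finitely many representations without trivial summands whose orbit space has boundary \cite{GKW}.

The curvature hypothesis can often be verified by counting dimensions. Extend $\fol$ by homotheties to $V=\RR^{n+1}$. For a stratum $\Sigma$ of $(V,\fol)$, let $d(\Sigma)$ be the dimension of a regular leaf minus the dimension of a leaf in $\Sigma$. We call $\Sigma$ \emph{octonionic} if its slice is the cone over the Hopf fibration $\sphere^{15}\to\sphere^8$.

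\begin{theorem}\label{T:B}
Let $(\sphere^n,\fol)$ be a closed singular Riemannian foliation.
\begin{enumerate}
\item Suppose that $\dim\fol<n/2$, that the leaf space has no boundary, and that the slices at all points of $\sphere^n$ are homogeneous. Then $\fol$ is either homogeneous or congruent to the Hopf fibration $\sphere^{15}\to\sphere^8$.
\item Suppose that every singular stratum $\Sigma$ of $(V,\fol)$, including the one through the origin, satisfies
\begin{equation}\label{E:star}
\codim\Sigma\geq 2d(\Sigma)+2.\tag{$*$}
\end{equation}
Then $\fol$ is homogeneous if and only if $(V,\fol)$ has no octonionic stratum.
\end{enumerate}
\end{theorem}

Statement (2) assumes nothing about curvature, boundary or slices. It extends to singular foliations the dichotomy known for regular ones. Since \eqref{E:star} is a local condition, it also applies in any complete Riemannian manifold. If a closed singular Riemannian foliation there satisfies \eqref{E:star} and has no octonionic stratum, then all its slices come from representations.

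\begin{example}\label{X:three}
Suppose that $V$ is the orthogonal sum of three nonzero subspaces that are unions of leaves. The three orthogonal projections are commuting horizontal vector fields, so $\kappa_X=1$ by O'Neill's formula, whatever the dimension of the leaves.
\end{example}

\begin{example}
The hypothesis $\kappa_X=1$ cannot be removed from Theorem \ref{T:A}. The Hopf fibration of $\sphere^{15}$ has trivial slices, and its base is a sphere of curvature $4$. The hypothesis on the boundary cannot be removed either, see Proposition \ref{P:boundary}.
\end{example}

Theorem \ref{T:A} does not complete the classification, even in the absence of boundary. Passing repeatedly to slices, any non-homogeneous foliation without boundary leads to one whose slices are all homogeneous. The theorem says that this last foliation has $\kappa_X>1$. We expect that it is always composed, in the sense of \cite{Rad2}, with the Hopf fibration of $\sphere^{15}$. We prove this only for $\dim\fol<n/2$.

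Our last result concerns leaf spaces with boundary. It is observed at the end of \cite{Rad2} that no pair of non-congruent \emph{homogeneous} foliations was known whose leaf spaces admit an isometry preserving the dimension of the leaves. Gorodski and Lytchak call a representation \emph{reduced} if its group has the least dimension among all representations with isometric orbit space. They ask whether effective reduced representations with isometric orbit spaces must be orbit equivalent \cite[Question 1.2]{GL1}. One example settles both points.

\begin{theorem}\label{T:C}
The group $\Sp(2)\times\Sp(1)\times\Sp(1)$ has two effective, reduced representations on $\RR^{24}$ that are not orbit equivalent, and whose orbit spaces admit an isometry preserving the dimension of the orbits.
\end{theorem}

To prove Theorem \ref{T:A} we look for Killing fields as global sections of the sheaf of vertical vector fields on $\CC\PP^n$. The condition $\kappa_X=1$ yields a horizontal great $2$-sphere. Homogeneity of the slices makes the sheaf locally free along this sphere. The key step transfers local freeness to the complexification of the sphere, a projective plane, by means of the maps $\mathrm{id}+i\nabla f$ with $f$ a basic polynomial. On a nearby plane the sheaf is trivialized by Jacobi fields, and the argument of Horrocks' splitting criterion \cite{Hor} (see also \cite{AY}) extends these to linear vector fields. Split tangent sheaves and linear actions are related in the theory of holomorphic foliations in \cite{CP}. The module of vertical fields of the octonionic Hopf foliation is studied in \cite{NS}.

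Section \ref{s:prelim} collects the results we use. In Section \ref{s:sheaf} we construct the sheaf and find points where it is locally free. Theorem \ref{T:A} is proved in Section \ref{s:homog}, and Theorem \ref{T:B} in Section \ref{s:small}. Section \ref{s:boundary} treats two phenomena that occur in the presence of boundary, and contains the proof of Theorem \ref{T:C}.

\section{Preliminaries}\label{s:prelim}

\subsection{Singular Riemannian foliations}
A \emph{singular Riemannian foliation} is a partition into connected submanifolds, the \emph{leaves}, with two properties. The tangent spaces of the leaves are spanned by smooth vector fields that are tangent to all leaves, called \emph{vertical} fields. A geodesic perpendicular to one leaf is perpendicular to all the leaves it meets. The foliation is \emph{closed} if its leaves are closed.

Throughout, $(V,\fol)$ is the cone over a closed singular Riemannian foliation of the unit sphere $\sphere^n\subset V$. We write $L_x$ for the leaf through $x$, $T_x$ for its tangent space, and $H_x$ for its normal space in $V$. Note that $x\in H_x$. We let $k=\dim\fol$ be the maximal dimension of a leaf and set $q=n+1-k$. A point $x$ is \emph{regular} if $\dim L_x=k$, and \emph{singular} otherwise. The \emph{strata} are the components of the sets on which the dimension of the leaves is constant.

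If $p$ lies in the stratum $\Sigma$, the normal space $\nu_p$ of $\Sigma$ carries the \emph{slice} $\fol_p$. This is again the cone over a closed foliation of a sphere. Near $p$, the foliation $\fol$ is diffeomorphic to the product of a regular foliation and a neighbourhood of $0$ in $(\nu_p,\fol_p)$, see \cite{Mol}, \cite[Section 2]{LT} or \cite{MR1}. The stratum through $0$ is a linear subspace, and $\fol$ is the product of $\fol_0$ with the foliation of this subspace by points.

The \emph{quotient codimension} of $\Sigma$ is $\codim\Sigma-d(\Sigma)$. We say that $(V,\fol)$ \emph{has no boundary} if no singular stratum has quotient codimension one. This holds if $X=\sphere^n/\fol$ has positive dimension and no boundary as an Alexandrov space, and it is the only form in which we use that hypothesis. By the local product structure it is inherited by all slices.

\subsection{Horizontal planes}
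A two-dimensional subspace $\Pi\subset V$ is \emph{horizontal} if $\Pi\subset H_y$ for one, and hence for every, nonzero $y\in\Pi$. We call $\Pi$ \emph{regular} if, moreover, all its nonzero points are regular. By \cite[Lemma 4.1]{LT}, almost every horizontal geodesic through a regular point meets only strata of quotient codimension at most one. Hence, if $\fol$ has no boundary and $q\geq2$, almost every point of $V$ lies in a regular horizontal plane.

Let $x$ be regular, let $y\in H_x$, and extend $y$ to a basic normal field $\bar y$ along $L_x$ near $x$. Define
\begin{equation}\label{E:M}
M^x_y:T_x\to V,\qquad M^x_yv=D_v\bar y=-S_yv-A_y^*v .
\end{equation}
Here $S_y:T_x\to T_x$ is the shape operator, $A_y:H_x\to T_x$ is O'Neill's tensor, and $A_y^*$ is its adjoint. The map $M^x_y$ is linear in $y$, and we extend it complex bilinearly in $(y,v)$. Since $M^x_x$ is the inclusion, $A_x=0$. If $x,\xi,\eta\in H_x$ are orthonormal, then $\xi,\eta$ project to a plane of curvature
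\begin{equation}\label{E:ONeill}
1+3|A_\xi\eta|^2 .
\end{equation}

Suppose that a horizontal plane $\Pi$ contains the regular point $x$. The linear maps $\Pi\to V$, $y\mapsto M^x_yv$, with $v\in T_x$, are the holonomy Jacobi fields along the great circle $\Pi\cap\sphere^n$. They form a space that does not depend on the regular point $x\in\Pi$, and they span the tangent spaces of all leaves along $\Pi$, singular or not (see \cite{LT} and \cite[Section 3]{MR3}). Thus
\begin{equation}\label{E:span}
T_y=M^x_y(T_x)\qquad\text{for all }y\in H_x .
\end{equation}
A vertical Killing field $B\in\mathfrak{so}(V)$ commutes with basic horizontal fields, so
\begin{equation}\label{E:Killing}
By=M^x_y(Bx)\qquad\text{for all }y\in H_x .
\end{equation}

\begin{lem}\label{L:plane}
Let $\Pi$ be a regular horizontal plane and let $0\neq x\in\Pi$.
\begin{enumerate}
\item $M^x_y$ is injective on $T_x^\CC$ for every nonzero $y\in\Pi^\CC$.
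\item The spaces $T_y$, for $0\neq y\in\Pi$, have zero intersection.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x,\xi$ be a basis of $\Pi$.

1) If $y$ is a multiple of a real vector, the claim follows from \eqref{E:span}. Otherwise we may assume $y=\xi+\tau x$ with $\tau\notin\RR$. The tangential part of $M^x_y$ is then $\tau-S_\xi$, which is invertible because $S_\xi$ is real and symmetric.

2) Let $w$ lie in the intersection. For small $t$, \eqref{E:span} gives $v_t\in T_x$ with $w=(1-tS_\xi)v_t-tA^*_\xi v_t$. Since $w\in T_x$, it follows that $A_\xi^*(1-tS_\xi)^{-1}w=0$. So $A_\xi^*$ vanishes on the span of the vectors $S_\xi^jw$, $j\geq0$. If $w\neq0$, this span contains an eigenvector of $S_\xi$, say with eigenvalue $\lambda$. That vector lies in the kernel of $M^x_{\xi+\lambda x}$, contradicting (1).
\end{proof}

\subsection{Basic polynomials}
Let $\cB\subset\RR[V]$ be the algebra of \emph{basic} polynomials, those that are constant on the leaves. It contains $r^2=|x|^2$. By \cite{LR} it is generated by finitely many homogeneous elements $\rho_1,\dots,\rho_s$, and the leaves are the fibers of $\rho=(\rho_1,\dots,\rho_s)$. By \cite{MR1}, every smooth basic function is a smooth function of $\rho$.

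By the constant rank theorem, the maximal rank of $d\rho$ is $q$. A point $x$ where this rank is attained is regular and satisfies $H_x=\{\nabla f(x)\mid f\in\cB\}$. We call $x\neq0$ \emph{generic} if $d\rho$ has rank $q$ at $x$ and $x$ lies in a regular horizontal plane. If $\fol$ has no boundary and $q\geq2$, generic points are dense.

We extend the inner product complex bilinearly to $V^\CC$, and regard the gradient of $f\in\cB^\CC$ as a polynomial map $V^\CC\to V^\CC$.

\begin{lem}\label{L:grad}
\begin{enumerate}
\item If $f,g\in\cB^\CC$, then $g\circ\nabla f\in\cB^\CC$.
\item Every horizontal plane $\Pi$ contains a point $a\neq0$ with $\Pi\subset\{\nabla f(a)\mid f\in\cB\}$.
\end{enumerate}
\end{lem}
\begin{proof}
1) First let $f,g$ be real, and set $h=f-r^2/2$. Along a regular leaf, $\nabla h$ is a basic normal field. By equifocality \cite[Proposition 4.3]{LT}, the map $\nabla f=\mathrm{id}+\nabla h$ sends this leaf into a single leaf. So every vertical field annihilates $g\circ\nabla f$ on the regular set, hence everywhere, and $g\circ\nabla f\in\cB$.

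Now let $f_1,f_2,g\in\cB$. The expression $g\circ\nabla(f_1+\tau f_2)$ is a polynomial in $\tau$ that takes values in $\cB$ for real $\tau$. Hence its coefficients lie in $\cB$, and we may set $\tau=i$. The claim follows by linearity in $g$.

2) Let $p,\xi$ be an orthonormal basis of $\Pi$. The squared distance from $L_p$, cut off outside a thin tube, is a smooth basic function. For small $\epsilon>0$, its gradient at $a=p+\epsilon\xi$ is $2\epsilon\xi$. Since it is a smooth function of $\rho$, the vector $\xi$ lies in the span of the $\nabla\rho_j(a)$. So does $a=\nabla(r^2/2)(a)$.
\end{proof}

\section{The sheaf of vertical vector fields}\label{s:sheaf}

Let $\cV$ be the sheaf of holomorphic vector fields on $V^\CC$ that annihilate $\cB$. It is the kernel of the Jacobian matrix of $\rho$, so it is coherent of rank $k$. Since completion is flat, its completed stalk $\widehat\cV_y$ is the module of formal vector fields at $y$ that annihilate $\cB$, and this module also has rank $k$. Set
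\[
Y=\{y\in V^\CC\setminus\{0\}\mid \cV_y\text{ is not free}\}.
\]
This set is closed in $V^\CC\setminus\{0\}$ and invariant under $\CC^*$. A point $y\neq 0$ lies outside $Y$ if and only if $\widehat\cV_y$ is free. Note that $\cV$ may be free at a point without being a subbundle of the tangent bundle there.

We begin with real points. The two facts about representations in the next proof go back to Wilking \cite{Wil2} and Schwarz \cite{Sch}. We derive them from Lemma \ref{L:plane}.

\begin{prop}\label{P:real}
Suppose that $\fol$ has no boundary. If the slice at $p\in V\setminus\{0\}$ is homogeneous, then $p\notin Y$.
\end{prop}
\begin{proof}
Let $G\subset\SO(\nu_p)$ be a compact connected group whose orbits are the leaves of $\fol_p$. Let $B_1,\dots,B_d$ be a basis of its Lie algebra $\fg$. We claim that $d=\dim\fol_p$, and that the set
\[
N=\{y\in\nu_p^\CC\mid B_1y\wedge\dots\wedge B_dy=0\}
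\]
is empty or has codimension at least two.

This is clear if $p$ is regular, since then $\nu_p=0$. Otherwise $\fol_p$ has codimension at least two and no boundary, so it has a regular horizontal plane $\Pi$. In this paragraph, $H_y$, $T_y$ and $M^x_y$ refer to $\fol_p$. Fix $0\neq x\in\Pi$, and suppose that $B\in\fg$ satisfies $Bx=0$. By \eqref{E:Killing}, $B$ vanishes on $\Pi$. Applying \eqref{E:Killing} at each nonzero $y\in\Pi$, we see that $B$ vanishes on $H_y$. As $B$ is skew, its image lies in all the spaces $T_y$, and Lemma \ref{L:plane}(2) gives $B=0$. Hence $B_1x,\dots,B_dx$ is a basis of $T_x$, and $d=\dim\fol_p$. By \eqref{E:Killing} and Lemma \ref{L:plane}(1), the algebraic cone $N$ meets $\Pi^\CC$ only at $0$. This proves the claim.

In the local product structure around $p$, take the $k-d$ coordinate fields tangent to the leaves of the regular factor, together with $B_1,\dots,B_d$. These are smooth vertical fields, so their Taylor series $X_1,\dots,X_k$ at $p$ lie in $\widehat\cV_p$. By the claim, the $k\times k$ minors of $(X_1,\dots,X_k)$ generate either the unit ideal or an ideal of height at least two in the ring of formal power series. This ring is factorial, and the minors have no common factor in it.

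Since $\widehat\cV_p$ has rank $k$, each of its elements is uniquely of the form $\sum c_jX_j$, with $c_j$ in the field of fractions. By Cramer's rule the reduced denominator of $c_j$ divides every minor, so $c_j$ is a power series. Thus $X_1,\dots,X_k$ is a basis of $\widehat\cV_p$.
\end{proof}

We now pass to complex points. For a representation, the points $a+ib$ with $b\in H_a$ are the minimal vectors of Kempf and Ness \cite{KN}. The next argument reaches such points without a group.

\begin{prop}\label{P:complex}
Let $\Pi$ be a horizontal plane. If $\Pi\cap Y=\emptyset$, then $\Pi^\CC\cap Y=\emptyset$.
\end{prop}
\begin{proof}
It suffices to consider a point $y\in\Pi^\CC$ that is not a multiple of a real vector. The real parts of the vectors $\lambda y$, $\lambda\in\CC$, then fill $\Pi$. After rescaling $y$ we may therefore write $y=a+ib$, where $a$ is as in Lemma \ref{L:grad}(2) and $b\in\Pi$. Choose $f\in\cB$ with $\nabla f(a)=b$, and let
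\[
\psi=\nabla(r^2/2+if)=\mathrm{id}+i\nabla f .
\]
Then $\psi(a)=y$. The differential $d\psi_a=\mathrm{id}+i\Hess f(a)$ is invertible, because $\Hess f(a)$ is real and symmetric.

Thus $\psi$ is biholomorphic near $a$. It identifies $\cV_y$ with the module $\cV'$ of germs of vector fields at $a$ that annihilate $g\circ\psi$ for all $g\in\cB$. By Lemma \ref{L:grad}(1) we have $\cV_a\subset\cV'$. Both modules have rank $k$, so each element of $\cV'$ is moved into $\cV_a$ by multiplication with a nonzero function. It then annihilates $\cB$ itself. Hence $\cV'=\cV_a$, and this module is free.
\end{proof}

\section{Homogeneous foliations}\label{s:homog}

On the projective space $\PP^n=\PP(V^\CC)$, consider the coherent sheaf
\[
\cE=\ker\Big(d\rho:V^\CC\otimes\cO(1)\longrightarrow\bigoplus_j\cO(\deg\rho_j)\Big).
\]
Its local sections are the sections of $\cV$ that are homogeneous of degree one. It is locally free outside the closed set $\PP(Y)$. Its global sections are the complex linear vector fields that annihilate $\cB$.

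\subsection{Trivialization along a normal space}

\begin{prop}\label{P:trivial}
Let $x$ be generic and let $v_1,\dots,v_k$ be a basis of $T_x$. The restriction of $\cE$ to $\PP(H_x^\CC)\setminus\PP(Y)$ is a trivial vector bundle. It has a frame $s_1,\dots,s_k$ such that the image of $s_j$ in $V^\CC\otimes\cO(1)$ is the section $y\mapsto M^x_yv_j$.
\end{prop}
\begin{proof}
Let $Z\subset H_x^\CC$ be the algebraic cone on which $M^x_y$ fails to be injective. By Lemma \ref{L:plane}(1), it meets some two-dimensional subspace only at $0$. Hence it has codimension at least two.

Let $y\in H_x^\CC\setminus Z$. We claim that, near $y$ in $V^\CC$, the sheaf $\cV$ is a subbundle of the tangent bundle, and that its fiber at $y$ is $M^x_y(T_x^\CC)$.

Choose $f_1,\dots,f_q\in\cB$ whose gradients at $x$ form a basis of $H_x$. For $c\in\CC^q$ put $f_c=\sum c_jf_j$, and define
\[
\phi:V^\CC\times\CC^q\to V^\CC,\qquad\phi(z,c)=\nabla f_c(z).
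\]
There is a unique $c^0$ with $\phi(x,c^0)=y$. Gradients of basic functions are basic fields, so $\Hess f_{c^0}(x)$ restricts to $M^x_y$ on $T_x^\CC$. The image of $d\phi$ at $(x,c^0)$ is the sum of $H_x^\CC$ and the image of $\Hess f_{c^0}(x)$. A vector orthogonal to both lies in $T^\CC_x$ and, by the symmetry of the Hessian, in the kernel of $M^x_y$. It therefore vanishes, and $\phi$ is a submersion at $(x,c^0)$. Let $\sigma$ be a local holomorphic section of $\phi$ with $\sigma(y)=(x,c^0)$.

Since $d\rho$ has constant rank near $x$ in $V^\CC$, each $v_j$ extends to a local section $X_j$ of $\cV$. Let
\[
J_j(z,c)=\Hess f_c(z)\,X_j(z).
\]
For $g\in\cB$, Lemma \ref{L:grad}(1) gives
\[
dg_{\phi(z,c)}\big(J_j(z,c)\big)=X_j(g\circ\nabla f_c)(z)=0 .
\]
So the vector fields $J_j\circ\sigma$ are sections of $\cV$ near $y$. Their values at $y$ are the independent vectors $M^x_yv_j$. As $\cV$ has rank $k$, it coincides with the subbundle that they span. This proves the claim.

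It follows that the maps $y\mapsto M^x_yv_j$ form a frame of $\cE$ over $\PP(H_x^\CC)\setminus\PP(Z)$. The restriction of $\cE$ to $\PP(H_x^\CC)\setminus\PP(Y)$ is a vector bundle, and $\PP(Z)$ has codimension at least two. By Hartogs' theorem, the frame extends to holomorphic sections $s_j$ of this bundle. The section $s_1\wedge\dots\wedge s_k$ of its determinant has no zeros outside a set of codimension at least two, so it has no zeros at all. The formula for the image of $s_j$ persists by continuity.
\end{proof}

\subsection{Extension to Killing fields}
The following is Horrocks' argument, applied on the formal neighbourhood of a plane.

\begin{prop}\label{P:extend}
Let $x$ be generic. Suppose that $H^\CC_x$ contains a three-dimensional complex subspace $Q$ with $x\in Q$ and $Q\cap Y=\emptyset$. Then $\fol$ is homogeneous.
\end{prop}
\begin{proof}
Let $\cI$ be the ideal sheaf of the plane $\PP^2=\PP(Q)$ in $\PP^n$, so that $\cI/\cI^2=\cO_{\PP^2}(-1)^{n-2}$. The sheaf $\cE$ is locally free near $\PP^2$, and it is trivial on $\PP^2$ by Proposition \ref{P:trivial}. Hence $\cI^m\cE/\cI^{m+1}\cE$ is a direct sum of copies of $\cO_{\PP^2}(-m)$. Line bundles on $\PP^2$ have no first cohomology. Therefore each section $s_j|_{\PP^2}$ lifts to a compatible sequence
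\[
s_j^{(m)}\in H^0(\cE/\cI^m\cE),\qquad m\geq1 .
\]

For $m\geq2$, the restriction map $H^0(\PP^n,\cO(1))\to H^0(\cO(1)/\cI^m\cO(1))$ is injective. The sheaf on the right has a filtration whose quotients are $\cO_{\PP^2}(1)$, $\cO_{\PP^2}^{n-2}$, and sums of line bundles of negative degree. Its space of sections thus has dimension at most $3+(n-2)=n+1$, and the restriction map is bijective.

Consequently there is a linear vector field $B_j$ on $V^\CC$ that agrees, for all $m$, with the image of $s_j^{(m)}$ in $V^\CC\otimes\cO(1)/\cI^m\cO(1)$. The polynomial map $d\rho(B_j)$ vanishes to infinite order along $\PP^2$, so it is zero. Moreover $B_jx=M^x_xv_j=v_j$. Replacing $B_j$ by its real part preserves both properties. Then $B_j$ is skew, since it annihilates $r^2$.

Let $G$ be the identity component of the compact group $\{\gamma\in\mathsf{O}(V)\mid\rho\circ\gamma=\rho\}$, and let $\fg$ be its Lie algebra. The orbits of $G$ are contained in the leaves, and we have shown that $\fg x=T_x$. Given any leaf, let $y$ be a point of it closest to $x$. The segment from $y$ to $x$ is horizontal, so $y\in H_x$. By \eqref{E:span} and \eqref{E:Killing},
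\[
T_y=M^x_y(\fg x)=\fg y .
\]
Hence $Gy$ is open and closed in $L_y$, and $Gy=L_y$.
\end{proof}

\subsection{Planes of curvature one}
The infimum $\kappa_X$ need not be attained at a regular point. We therefore need an estimate that is uniform near the singular leaves.

\begin{lem}\label{L:estimate}
For every smooth vertical field $U$ there is a constant $C$ with the following property. If $x\in\sphere^n$ is regular, $A$ is O'Neill's tensor at $x$, and $y,z\in H_x$ are unit vectors, then
\[
|\scal{U(y),z}|\leq C\,|A_yz| .
\]
\end{lem}
\begin{proof}
By \eqref{E:span}, regular points are dense in $H_x$. So we may assume that $y$ is regular and $y\neq\pm x$. Write $U(y)=M^x_yv$ with $v\in T_x$. By \eqref{E:M},
\[
\scal{U(y),z}=-\scal{v,A_yz},
\]
and it remains to bound $v$. The vectors $v$ and $U(y)$ are values of the same holonomy Jacobi field, so $v=M^y_xU(y)$. Formula \eqref{E:M} at the point $y$ gives
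\[
\scal{v,u}=-\scal{x,D_uU}\quad\text{for }u\in T_y,\qquad
\scal{v,w}=\scal{D_xU,w}\quad\text{for }w\in H_y,
\]
where the derivatives of $U$ are taken at $y$. Hence $|v|\leq2\max_{\sphere^n}\|DU\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
The slices of a homogeneous foliation are given by the slice representations, so they are homogeneous.

Conversely, suppose that all slices are homogeneous. By \eqref{E:ONeill} and the density of generic points, there are orthonormal triples $x_i,\xi_i,\eta_i$ with $x_i$ generic, $\xi_i,\eta_i\in H_{x_i}$, and $|A_{\xi_i}\eta_i|\to0$. Let $P_i$ be the span of the $i$-th triple. After passing to a subsequence, the $P_i$ converge to a three-dimensional subspace $P\subset V$.

O'Neill's tensor at $x_i$ is skew and $A_{x_i}=0$. Hence $|A_yz|\leq|A_{\xi_i}\eta_i|$ for all unit vectors $y,z\in P_i$. Passing to the limit in Lemma \ref{L:estimate}, we get $\scal{U(y),z}=0$ for all unit vectors $y,z\in P$ and all vertical fields $U$. In other words, every plane in $P$ is horizontal.

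By Proposition \ref{P:real}, $P\cap Y=\emptyset$. Every point of $P^\CC$ lies in the complexification of a plane in $P$, so $P^\CC\cap Y=\emptyset$ by Proposition \ref{P:complex}. The sets $\PP(P^\CC)$ and $\PP(Y)$ are compact, and hence $P_i^\CC\cap Y=\emptyset$ for large $i$. Proposition \ref{P:extend}, applied to $x_i$ and $Q=P_i^\CC$, shows that $\fol$ is homogeneous.
\end{proof}

\begin{rem}
Only the slices along the single great $2$-sphere $P\cap\sphere^n$ were used in the proof.
\end{rem}

\section{The octonionic obstruction}\label{s:small}

We use the classification of regular foliations \cite[Corollary 1.2]{LW}: a regular Riemannian foliation of $\sphere^n$ with $0<k<n$ is either homogeneous with $k\in\{1,3\}$, or congruent to the Hopf fibration $\sphere^{15}\to\sphere^8$. The latter is not homogeneous, see for instance \cite{Rad2}.

\begin{prop}\label{P:count}
If $2k<n$ and $\fol$ has a singular leaf in $\sphere^n$, then $\dim X\geq2$ and $\kappa_X=1$.
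\end{prop}
\begin{proof}
Join a regular point $x\in\sphere^n$ to a singular leaf by a shortest geodesic. It ends at $y=\cos(t)x+\sin(t)\xi$, where $\xi\in H_x$ is a unit vector perpendicular to $x$. By \eqref{E:span} there is a nonzero $v\in T_x$ with $M^x_yv=0$. This forces $\sin t\neq0$ and $A^*_\xi v=0$.

So $A_\xi$ maps $H_x\cap\{x,\xi\}^\perp$ into $T_x\cap v^\perp$. The first space has dimension $n-1-k\geq k$, and the second has dimension $k-1$. Hence $A_\xi\eta=0$ for some unit vector $\eta\in H_x\cap\{x,\xi\}^\perp$, and the claim follows from \eqref{E:ONeill}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
We may assume that $k>0$.

1) If $\fol$ is regular on $\sphere^n$, the classification above applies. Otherwise $\fol$ is homogeneous by Proposition \ref{P:count} and Theorem \ref{T:A}.

2) A homogeneous foliation has homogeneous slices, so it has no octonionic stratum. We prove the converse by induction on $\dim V$.

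By the classification above, a stratum $\Sigma$ is octonionic exactly when $\codim\Sigma=16$, $d(\Sigma)=7$, and all points outside $\Sigma$ near some point of $\Sigma$ are regular. This condition and \eqref{E:star} are invariant under foliated diffeomorphisms and under products with regular foliations. Hence every slice of $\fol$ satisfies \eqref{E:star} and has no octonionic stratum.

If the stratum through the origin has positive dimension, then $\fol_0$ is homogeneous by induction, and so is $\fol$. Otherwise $\{0\}$ is a stratum, and \eqref{E:star} for it reads $n+1\geq2k+2$. The slices at points of $\sphere^n$ live in spaces of smaller dimension, so they are homogeneous by induction. By \eqref{E:star}, every singular stratum has quotient codimension at least $d(\Sigma)+2\geq3$, so $\fol$ has no boundary in the sense of Section \ref{s:prelim}. As in (1), $\fol$ is then homogeneous or the Hopf fibration of $\sphere^{15}$. The second case is excluded because $\{0\}$ is not octonionic.
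\end{proof}

\section{Foliations whose leaf space has boundary}\label{s:boundary}

\subsection{Homogeneous slices}
The following example shows that Theorem \ref{T:A} fails if boundary is allowed. It is a variant of the composed foliations of \cite{Rad2}, built on a product of two Hopf foliations.

\begin{prop}\label{P:boundary}
The common level sets in $\OO^4$ of the functions $|x_1|,\dots,|x_4|$ and $f=\scal{x_1x_2,x_3x_4}$ define a non-homogeneous closed singular Riemannian foliation of $\sphere^{31}$. It has $\kappa_X=1$, and its slices at all points of $\sphere^{31}$ are homogeneous.
\end{prop}
\begin{proof}
The Hopf foliation of $\OO^2$ consists of the level sets of $(|x_1|,|x_2|,x_1x_2)$. By triality, $\Spin(8)$ acts isometrically on $\OO^2$, permutes these leaves, and acts on $x_1x_2$ through $\SO(8)$. Our level sets are the saturations of the leaves of the product of two Hopf foliations under the diagonal action of $\Spin(8)$. Their tangent spaces are spanned by the vertical fields of the product and the action fields. A geodesic that starts perpendicular to both families stays perpendicular to both. So we have a closed singular Riemannian foliation, and $\kappa_X=1$ by Example \ref{X:three}.

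Suppose that exactly $j\in\{1,2,3\}$ coordinates of $p$ vanish. Then $H_p=\RR^{4-j}\oplus\OO^j$. The induced foliation is trivial on the first summand. On the second, it is given by the norms of the $j$ variables and by the $j$-linear form obtained from $f$ by fixing the other variables. Its leaves are the orbits of $\SO(7)$ if $j=1$, of $\SO(8)$ if $j=2$, and of $\Spin(8)$ if $j=3$. In the last case we use that $\Spin(8)$ is transitive on $\sphere^7\times\sphere^7$, with isotropy group $\mathsf G_2$ transitive on $\sphere^6$. If no coordinate vanishes, then $p$ is singular only when $|f|=\prod|x_i|$. There the quotient codimension is one, and the slice consists of concentric spheres.

A vertical Killing field has the form $(B_1,\dots,B_4)\in\mathfrak{so}(8)^4$, with
\[
\scal{(B_1x_1)x_2+x_1(B_2x_2),\,x_3x_4}+\scal{x_1x_2,\,(B_3x_3)x_4+x_3(B_4x_4)}=0 .
\]
Setting $x_4=1$ shows that $(B_1x_1)x_2+x_1(B_2x_2)=C(x_1x_2)$ for a linear map $C$. This map is skew, because $|x_1x_2|$ is preserved. It follows that $(B_3x_3)x_4+x_3(B_4x_4)=C(x_3x_4)$ as well. By uniqueness in the triality principle, $B_1=B_3$. So every vertical Killing field preserves $\scal{x_1,x_3}$. But this function separates $(1,1,1,1)$ from $(-1,-1,1,1)$, and these points lie on the same leaf.
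\end{proof}

\subsection{Isometric quotients}
Let $\Sp(1)^2$ act on $\HH^3$ by
\begin{equation}\label{E:chain}
(q_1,q_2,q_3)\mapsto(q_1\bar\alpha,\ \alpha q_2\bar\beta,\ \beta q_3).
\end{equation}
The orbits are the level sets of the three norms and of the product $q_1q_2q_3$. If $j$ entries are nonzero, the orbit has dimension $\min(6,3j)$. The idea of our example is that the quotient metric does not depend on the order of the three factors. This is related to the fact, noted in \cite{MR1}, that some isometries of $\HH\PP^1$ do not lift to $\HH^2$.

Let $V=\HH\oplus\HH^2\oplus\HH^2\oplus\HH$. An element $(\gamma,\alpha,\beta)$ of $G=\Sp(2)\times\Sp(1)^2$ acts on $(x,u,v,y)\in V$ in two ways:
\[
\tau_1:\ (x\bar\alpha,\ \gamma u\bar\alpha,\ \gamma v\bar\beta,\ \beta y),\qquad
\tau_2:\ (\alpha x\bar\beta,\ \gamma u,\ \gamma v\bar\alpha,\ \beta y).
\]
Both representations are effective. Theorem \ref{T:C} follows from the next three propositions.

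\begin{prop}
There is an isometry between the orbit spaces of $\tau_1$ and $\tau_2$ that preserves the dimension of the orbits.
\end{prop}
\begin{proof}
Put $p=u^*v\in\HH$ and
\[
a=|u|^2,\quad b=|v|^2,\quad c=|x|^2,\quad d=|y|^2,\quad e=|p|^2,\quad w_1=xpy,\quad w_2=pxy .
\]
The $\Sp(2)$-orbit of $(u,v)$ is determined by $(a,b,p)$, and the only constraint is $e\leq ab$. The group $\Sp(1)^2$ acts by \eqref{E:chain} on $(x,p,y)$ for $\tau_1$, and on $(p,x,y)$ for $\tau_2$. So the orbits of $\tau_i$ are the fibers of the proper map $\pi_i=(a,b,c,d,e,w_i)$. Both maps have image
\[
K=\{a,b,c,d,e\geq0,\ e\leq ab,\ |w|^2=cde\}\subset\RR^5\times\HH .
\]
Their fibers over a given point have the same dimension.

Let $w_i^\lambda=\scal{w_i,\lambda}$ for $\lambda\in\HH$. The gradients of the four components of $p$ are orthogonal, with squared length $a+b$. Since the norm of $\HH$ is multiplicative, we obtain
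\begin{gather*}
\scal{\nabla w_i^\lambda,\nabla w_i^\mu}=\big((a+b)cd+e(c+d)\big)\scal{\lambda,\mu},\qquad
\scal{\nabla e,\nabla w_i^\lambda}=2(a+b)w_i^\lambda,\\
\scal{\nabla t,\nabla w_i^\lambda}=2w_i^\lambda\qquad\text{for }t\in\{a,b,c,d\}.
\end{gather*}
These formulas do not depend on $i$. The inner products among $\nabla a,\dots,\nabla e$ are functions of $a,\dots,e$ alone. Hence $\pi_1$ and $\pi_2$ are Riemannian submersions over the manifold $\Omega=\{cde>0,\ e<ab\}\subset K$, for one and the same metric on $\Omega$. The complement of $\pi_i^{-1}(\Omega)$ is an algebraic subset of codimension $4$ in $V$. So both quotient distances restrict to the Riemannian distance of $\Omega$. As $\Omega$ is dense, they agree on $K$.
\end{proof}

\begin{prop}
The representations $\tau_1$ and $\tau_2$ are not orbit equivalent.
\end{prop}
\begin{proof}
For both representations, $E=\{u=v=0\}$ is the sum of all irreducible invariant subspaces of dimension $4$. An orbit equivalence would therefore preserve $E$ and $E^\perp$.

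Consider the group of linear isometries that preserve every orbit and fix $E^\perp$ pointwise. For $\tau_2$ it contains the last factor $\Sp(1)$ of $G$. For $\tau_1$ its elements have the form $(x,y)\mapsto(Rx,R'y)$, where $(Rx)p(R'y)=xpy$ for all $x,p,y\in\HH$. Thus $x^{-1}(Rx)$ commutes with every $p$, for all $x\neq0$. This forces $R=R'=\pm\mathrm{id}$. So the group is infinite for $\tau_2$ and finite for $\tau_1$.
\end{proof}

\begin{prop}
The representations $\tau_1$ and $\tau_2$ are reduced.
\end{prop}
\begin{proof}
Let a compact group $G'$ act on $V'$, with $V'/G'$ isometric to $K$. Since $\dim K=8$ and $\dim G=16$, it is enough to show that $\dim V'\geq24$. We use that the strata and the quotient geodesics of an orbit space are determined by its metric \cite[Section 2]{GL2}.

The set $\{cde=0\}\subset K$ has dimension $4$, and the set $\{e=ab,\ cde>0\}$ is connected and consists of orbits of one type. So $K$ has exactly one stratum of codimension one. Let $\delta$ and $\delta'$ be the drops in the dimension of the orbits along it, for $\tau_1$ and for $G'$. We have $\delta=3$.

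The closure of this stratum contains $\pi_1(1,0,0,1)$. The nontrivial part of the slice representation of $\tau_1$ there is that of $\Sp(2)$ on $\HH^2\oplus\HH^2$. Its spherical quotient is a $5$-dimensional hemisphere of curvature $4$. The corresponding slice representation of $G'$ has the same quotient. Its restriction to the identity component therefore has a $5$-dimensional orbifold of curvature $4$ as spherical quotient. By the classification in \cite[Theorems 1.3 and 1.4]{GL2}, the only such representations are those of $\Sp(m)$ on $\HH^m\oplus\HH^m$, $m\geq2$. Hence $\delta'=4m-5\geq\delta$.

We conclude with an index count (compare \cite[Proposition 1.1]{GL1}). In the spherical quotient, choose a quotient geodesic $[0,\pi]\to K$ that starts at a principal point and meets only strata of codimension at most one. Let $N$ be the number of times it meets the boundary. Let $I$ be its number of conjugate points in $(0,\pi]$ as an orbifold geodesic, counted with multiplicity. The number of conjugate points along a horizontal lift is $I$ plus the total drop in the dimension of the orbits, see \cite{Lyt} and \cite[Section 5]{LT}. A half great circle in the unit sphere of $V'$ has $\dim V'-2$ conjugate points, and likewise for $V$. Therefore
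\[
\dim V'-2=I+N\delta'\geq I+N\delta=\dim V-2=22 .\qedhere
\]
\end{proof}

\begin{thebibliography}{GKW}

\bibitem[AY]{AY} T. Abe and M. Yoshinaga, \emph{Splitting criterion for reflexive sheaves}, Proc. Amer. Math. Soc. \textbf{136} (2008).

\bibitem[CP]{CP} F. Cukierman and J. V. Pereira, \emph{Stability of holomorphic foliations with split tangent sheaf}, Amer. J. Math. \textbf{130} (2008).

\bibitem[FKM]{FKM} D. Ferus, H. Karcher and H. F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. \textbf{177} (1981).

\bibitem[GG]{GG} D. Gromoll and K. Grove, \emph{The low-dimensional metric foliations of Euclidean spheres}, J. Differential Geom. \textbf{28} (1988).

\bibitem[GKW]{GKW} C. Gorodski, A. Kollross and B. Wilking, \emph{Actions on positively curved manifolds and boundary in the orbit space}, arXiv:2112.00513.

\bibitem[GL1]{GL1} C. Gorodski and A. Lytchak, \emph{On orbit spaces of representations of compact Lie groups}, J. Reine Angew. Math. \textbf{691} (2014); arXiv:1109.1739.

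\bibitem[GL2]{GL2} C. Gorodski and A. Lytchak, \emph{Isometric actions on spheres with an orbifold quotient}, Math. Ann. \textbf{365} (2016); arXiv:1407.5863.

\bibitem[GL3]{GL3} C. Gorodski and A. Lytchak, \emph{The curvature of orbit spaces}, Geom. Dedicata \textbf{190} (2017).

\bibitem[Hor]{Hor} G. Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) \textbf{14} (1964).

\bibitem[KN]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979.

\bibitem[Lyt]{Lyt} A. Lytchak, \emph{Notes on the Jacobi equation}, Differential Geom. Appl. \textbf{27} (2009).

\bibitem[LR]{LR} A. Lytchak and M. Radeschi, \emph{Algebraic nature of singular Riemannian foliations in spheres}, J. Reine Angew. Math. \textbf{744} (2018).

\bibitem[LT]{LT} A. Lytchak and G. Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010); arXiv:0709.2607.

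\bibitem[LW]{LW} A. Lytchak and B. Wilking, \emph{Riemannian foliations of spheres}, Geom. Topol. \textbf{20} (2016).

\bibitem[MR1]{MR1} R. Mendes and M. Radeschi, \emph{A slice theorem for singular Riemannian foliations, with applications}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem[MR2]{MR2} R. Mendes and M. Radeschi, \emph{Singular Riemannian foliations and their quadratic basic polynomials}, Transform. Groups \textbf{25} (2020).

\bibitem[MR3]{MR3} R. Mendes and M. Radeschi, \emph{Laplacian algebras, manifold submetries and the inverse invariant theory problem}, Geom. Funct. Anal. \textbf{30} (2020).

\bibitem[Mol]{Mol} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics \textbf{73}, Birkh\"auser, 1988.

\bibitem[NS]{NS} H. Nahari and T. Strobl, \emph{The minimal Lie groupoid and infinity algebroid of the singular octonionic Hopf foliation}, arXiv:2412.21135.

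\bibitem[Rad1]{Rad1} M. Radeschi, \emph{Low dimensional singular Riemannian foliations in spheres}, arXiv:1203.6113.

\bibitem[Rad2]{Rad2} M. Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014).

\bibitem[Sch]{Sch} G. W. Schwarz, \emph{Lifting smooth homotopies of orbit spaces}, Publ. Math. IH\'ES \textbf{51} (1980).

\bibitem[Tho]{Tho} G. Thorbergsson, \emph{Isoparametric foliations and their buildings}, Ann. of Math. (2) \textbf{133} (1991).

\bibitem[Wil1]{Wil1} B. Wilking, \emph{Index parity of closed geodesics and rigidity of Hopf fibrations}, Invent. Math. \textbf{144} (2001).

\bibitem[Wil2]{Wil2} B. Wilking, \emph{Positively curved manifolds with symmetry}, Ann. of Math. (2) \textbf{163} (2006).

\end{thebibliography}

\end{document}
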